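\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\iD}{\int_{\partial\Omega_D}}
\newcommand{\iN}{\int_{\partial\Omega_N}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{I_{B(0,1)}}

\title{A short proof of well-posedness for the\\ continuous Primal-Dual method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goldman's existence and uniqueness theorem for the continuous Primal-Dual method of total variation imaging. We identify the generator by testing one inequality on smooth functions, so that neither a convex conjugate nor an approximation of $BV$ functions up to the boundary is needed. We also prove the underlying lower semicontinuity, for any measurable Dirichlet part of a Lipschitz boundary, by averaging two pure Dirichlet problems. Convergence for the denoising problem and the \textit{a posteriori} estimates follow in a few lines.
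\end{abstract}

\section{Introduction}

A standard way to minimize an energy containing the total variation is to turn it into a min-max problem, then descend in one variable while ascending in the other. Zhu and Chan \cite{ZC} did this for discrete images, and Appleton and Talbot \cite{AT} proposed a system of PDEs of the same kind for segmentation. Goldman \cite{Go} gave this system a precise meaning and proved that its Cauchy problem is well-posed.

Most of his proof goes into computing the conjugate of a perturbed energy. This relies on several approximation and extension lemmas of Anzellotti \cite{An} and on a decoupling of the interior and boundary suprema. Related problems have since been treated by other means. G\'orny \cite{Gor} and G\'orny and Maz\'on \cite{GM} describe subdifferentials of linear growth functionals through Fenchel--Rockafellar duality on $W^{1,1}$ and a passage to the limit along minimizing sequences. Without its lower order term, the system is also a scalar model of dynamic perfect plasticity, which Babadjian and Mifsud \cite{BM} solve, under dissipative boundary conditions, by a viscous regularization.

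The purpose of this note is to prove Goldman's theorem (Theorem \ref{main} below) without any of these steps. From outside we use only textbook convex analysis, the Cauchy problem for maximal monotone operators, and the traces and Green formula in terms of which the system is stated.

\subsection{Setting of the problem}

Let $\Omega\subset\R^d$ be bounded, open and Lipschitz, with outer normal $\nu$. Boundary integrals are taken with respect to $\mathcal H^{d-1}$. Fix a measurable set $\partial\Omega_D\subset\partial\Omega$, put $\partial\Omega_N=\partial\Omega\setminus\partial\Omega_D$, and let $\varphi\in L^1(\partial\Omega_D)$. Let $G:L^2(\Omega)\to\R$ be convex and continuous. The energy is
\[
J(u)=\io|Du|+G(u)+\iD|u-\varphi|,\qquad u\in BV^2:=BV(\Omega)\cap L^2(\Omega).
\]
For instance, $G(u)=\frac\lambda2\io(u-f)^2$ gives the denoising model of Rudin, Osher and Fatemi \cite{ROF}. In \cite{Go} it is further assumed that $G$ obeys a growth bound and that $J$ has a minimizer. We need neither assumption.

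Let $\ind(\xi)$ be $0$ if $|\xi|_\infty\le1$ and $+\infty$ otherwise, and let $\sign(0)=[-1,1]$. The continuous Primal-Dual method is the system
\begin{equation}\label{PD}
\begin{cases}
\partial_t u\in\dive\xi-\partial G(u),\\[3pt]
\partial_t\xi\in Du-\partial\ind(\xi),\\[3pt]
\xi\cdot\nu\in\sign(\varphi-u)\ \text{ on }\partial\Omega_D,\qquad \xi\cdot\nu=0\ \text{ on }\partial\Omega_N .
\end{cases}
\end{equation}
We study it in $\X=L^2(\Omega)\times L^2(\Omega)^d$, and write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the $L^2$ product and norm.

\subsection{Idea of the proof}

We keep the starting point of \cite{Go}, which goes back to Rockafellar \cite{Ro}. Consider on $\X$ the convex functions
\[
E(u,w)=\io|Du+w|+\iD|u-\varphi|,\qquad H(u,w)=E(u,w)+G(u),
\]
equal to $+\infty$ when $u\notin BV$. The generator of \eqref{PD} is obtained from $\partial H$ by exchanging two variables. Thus one must show that $E$ is lower semicontinuous (lsc) and find $\partial E$.

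To find $\partial E$, we test the subgradient inequality on the pairs $(v,-\nabla v)$ with $v$ smooth. There the total variation vanishes and only a boundary integral remains. Such a shift is customary in perturbation duality \cite{ET}, and \cite{Go} uses it to find the domain of $H^*$. Our observation is that these pairs give the whole answer. They bound the subgradient inequality's affine function by an explicit one, and Green's formula supplies the reverse bound. Competitors close to $u$ are never needed.

The semicontinuity of $H$ is stated without proof in \cite{Go}. For a Dirichlet term on the whole boundary it is classical \cite{GMS}. For a mixed problem it is proved in \cite{Gor} (with $w=0$) when $\Omega$ can be suitably extended across $\partial\Omega_D$. We reduce the general case to the classical one by a truncation, which is a standard device, and by the identity
\begin{equation}\label{avg}
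\tfrac12|s-M|+\tfrac12|s+M|=M\qquad\text{for }|s|\le M .
\end{equation}
For bounded functions, it makes the Neumann condition the average of two Dirichlet conditions.

Section 2 lists the abstract tools and Section 3 contains the proof.

\section{Maximal Monotone Operators}

A multivalued operator $A$ on a Hilbert space is monotone if $\langle x_1^*-x_2^*,x_1-x_2\rangle\ge0$ whenever $x_i^*\in A(x_i)$. It is maximal monotone if its graph has no proper monotone extension. Its domain $D(A)$ is the set of $x$ with $A(x)\neq\emptyset$.

\begin{prop}[{\cite[Ch.~II]{Br}, \cite[Ch.~I, \S5]{ET}}]\label{convex}
If $\Phi$ is proper, convex and lsc, then $\partial\Phi$ is maximal monotone. If $\Psi$ is real-valued, convex and continuous, then $\partial\Psi$ is nowhere empty and $\partial(\Phi+\Psi)=\partial\Phi+\partial\Psi$.
\end{prop}

\begin{thm}[{\cite[Th\'eor\`eme 3.1]{Br}}]\label{cauchy}
Let $A$ be maximal monotone and $x_0\in D(A)$. There is exactly one Lipschitz curve $x$ on $[0,+\infty[$ with $x(0)=x_0$ and $-x'\in A(x)$ almost everywhere. Its right derivative exists at every $t\ge 0$, belongs to $-A(x(t))$, and has non increasing norm. The distance between two such curves is non increasing.
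\end{thm}

\section{Study of the Primal-Dual Method}

We begin with the notions needed to read \eqref{PD}. For $v\in L^1(\Omega)$ and $z\in L^1(\Omega)^d$,
\begin{equation}\label{TV}
\io|Dv+z|=\sup\Big\{\io(z\cdot\eta-v\dive\eta)\ :\ \eta\in C^1_c(\Omega)^d,\ |\eta|\le1\Big\}.
\end{equation}
This quantity is lsc on $L^1\times(L^1)^d$, and is finite exactly when $v\in BV(\Omega)$. Such a $v$ has a trace in $L^1(\partial\Omega)$, characterized by $r^{-d}\int_{\Omega\cap B_r(x)}|v-v(x)|\to0$ as $r\to0$, for almost every $x\in\partial\Omega$ \cite[Theorem 3.87]{AFP}. In particular, taking traces preserves bounds and commutes with composition by Lipschitz functions.

Let $X^2=\{\xi\in L^\infty(\Omega)^d:\dive\xi\in L^2(\Omega)\}$. For $u\in BV^2$ and $\xi\in X^2$, the pairing $[\xi,Du]$ is the distribution $\psi\mapsto-\io u\dive(\psi\xi)$ on $\Omega$.

\begin{thm}[\cite{An}]
The pairing $[\xi,Du]$ is a finite measure. Each $\xi\in X^2$ has a normal trace $\xi\cdot\nu\in L^\infty(\partial\Omega)$ with $|\xi\cdot\nu|\le|\xi|_\infty$, and
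\begin{equation}\label{green}
\io[\xi,Du]+\io u\dive\xi=\ib(\xi\cdot\nu)u .
\end{equation}
If $u$ or $\xi$ is $C^1$ on $\overline\Omega$, the pairing is the usual product $\xi\cdot Du$. In the second case $\xi\cdot\nu$ is the usual normal component.
\end{thm}

A vector $\zeta$ is normal to the closed unit ball at its point $\xi$ if and only if $|\zeta|=\xi\cdot\zeta$. This explains the following definition, which is the meaning given to \eqref{PD} in \cite{Go}.

\begin{defin}
A field $\xi\in X^2$ is \emph{admissible} if $|\xi|_\infty\le1$ and $\xi\cdot\nu=0$ on $\partial\Omega_N$. For $(u,\xi)$ and $(u^*,w)$ in $\X$, we write $(u^*,w)\in T(u,\xi)$ if $u\in BV^2$, $\xi$ is admissible, $u^*+\dive\xi\in\partial G(u)$, and
\begin{equation}\label{contact}
\io|Du+w|=\io[\xi,Du]+\langle\xi,w\rangle,\qquad \xi\cdot\nu\in\sign(\varphi-u)\ \text{ on }\partial\Omega_D .
\end{equation}
System \eqref{PD} stands for $-(\partial_tu,\partial_t\xi)\in T(u,\xi)$.
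\end{defin}

We shall use the truncations $\theta_M(s)=M\tanh(s/M)$, $M>0$. They satisfy $|\theta_M|\le M$ and $0\le\theta_M'\le1$. Since $\theta_M$ and $\theta_M'$ are Lipschitz, the map
\[
\Theta_M(u,w)=(\theta_M(u),\theta_M'(u)w)
\]
is continuous from $\X$ to $L^1\times(L^1)^d$. The next lemma extends to $BV^2$ two inequalities that are obvious for smooth $u$.

\begin{lem}
If $u\in BV^2$, $w\in (L^2)^d$, $\xi\in X^2$ and $|\xi|_\infty\le1$, then
\begin{align}
\io[\xi,Du]+\langle\xi,w\rangle&\le\io|Du+w|,\label{pair}\\
\io|D\theta_M(u)+\theta_M'(u)w|&\le\io|Du+w|.\label{chain}
\end{align}
\end{lem}

\begin{proof}
Call $m$ the right-hand side. Let $u_\varepsilon,w_\varepsilon$ be mollifications of $u,w$, extended by zero. On a fixed compact subset of $\Omega$ and for small $\varepsilon$, the function $\nabla u_\varepsilon+w_\varepsilon$ is the mollification of the measure $Du+w$, so its $L^1$ norm there is at most $m$. Take $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\eta$ as in \eqref{TV}. Multiplying $\nabla u_\varepsilon+w_\varepsilon$ by $\psi\xi$ or by $\theta_M'(u_\varepsilon)\eta$ and integrating by parts gives
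\[
\io\big(\psi\,\xi\cdot w_\varepsilon-u_\varepsilon\dive(\psi\xi)\big)\le m,\qquad
\io\big(\theta_M'(u_\varepsilon)w_\varepsilon\cdot\eta-\theta_M(u_\varepsilon)\dive\eta\big)\le m .
\]
Let $\varepsilon\to0$. Then let $\psi\uparrow1$ in the first inequality and take the supremum over $\eta$ in the second.
\end{proof}

\begin{prop}\label{lsc}
The function $E$ is lsc on $\X$.
\end{prop}

\begin{proof}
For $\psi\in L^1(\partial\Omega)$, consider the pure Dirichlet energy
\[
F_\psi(v,z)=\io|Dv+z|+\ib|v-\psi|\qquad(+\infty\text{ if }v\notin BV).
\]
It is the total mass of the measure equal to $Dv+z$ in $\Omega$ and to $(\psi-v)\nu\,\mathcal H^{d-1}$ on $\partial\Omega$. Hence, by \eqref{green},
\[
F_\psi(v,z)=\sup\Big\{\io(z\cdot\eta-v\dive\eta)+\ib\psi\,\eta\cdot\nu\ :\ \eta\in C_c^1(\R^d)^d,\ |\eta|\le1\Big\},
\]
both sides being infinite if $v\notin BV$. So $F_\psi$ is lsc on $L^1\times(L^1)^d$.

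Now put
\[
E_M(u,w)=\io|D\theta_M(u)+\theta_M'(u)w|+\iD|\theta_M(u)-\theta_M(\varphi)|,
\]
with the value $+\infty$ if $\theta_M(u)\notin BV$. Let $\psi_\pm$ be equal to $\theta_M(\varphi)$ on $\partial\Omega_D$ and to $\pm M$ on $\partial\Omega_N$. By \eqref{avg},
\[
E_M=\tfrac12\big(F_{\psi_+}+F_{\psi_-}\big)\circ\Theta_M-M\,\mathcal H^{d-1}(\partial\Omega_N),
\]
so $E_M$ is lsc on $\X$.

It remains to see that $E=\sup_ME_M$. We have $E_M\le E$ by \eqref{chain} and because $\theta_M$ is $1$-Lipschitz. As $M\to\infty$, dominated convergence gives $\Theta_M(u,w)\to(u,w)$ in $L^1$. The lower limit of the first term of $E_M$ is therefore at least $\io|Du+w|$, which settles the case $u\notin BV$. If $u\in BV$, the second term tends to $\iD|u-\varphi|$, again by dominated convergence.
\end{proof}

We come to the step that replaces the computation of $H^*$.

\begin{prop}\label{sub}
We have $(q,\xi)\in\partial E(u,w)$ if and only if $u\in BV^2$, $\xi$ is admissible, $q=-\dive\xi$ and \eqref{contact} holds.
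\end{prop}

\begin{proof}
To an admissible $\xi$ we attach the continuous affine function
\[
L_\xi(u,w)=-\langle\dive\xi,u\rangle+\langle\xi,w\rangle+\iD(\xi\cdot\nu)\varphi .
\]
For $u\in BV^2$, formula \eqref{green} rewrites it as
\[
L_\xi(u,w)=\Big(\io[\xi,Du]+\langle\xi,w\rangle\Big)+\iD(\xi\cdot\nu)(\varphi-u).
\]
Compare this with $E$ term by term, using \eqref{pair} and $|\xi\cdot\nu|\le1$. We find that $L_\xi\le E$ on $\X$, with equality at $(u,w)$ exactly when $u\in BV^2$ and \eqref{contact} holds. This proves the ``if'' part.

Conversely, let $(q,\xi)\in\partial E(u,w)$. Then $c=E(u,w)-\langle q,u\rangle-\langle\xi,w\rangle$ is finite and
\[
c+\langle q,v\rangle+\langle\xi,z\rangle\le E(v,z)\qquad\text{for all }(v,z)\in\X .
\]
With $v=0$, this says that $\io(\xi\cdot z-|z|)$ is bounded above in $z$, so $|\xi|_\infty\le1$. With $v\in C^\infty(\overline\Omega)$ and $z=-\nabla v$, it becomes
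\begin{equation}\label{test}
c+\langle q,v\rangle-\langle\xi,\nabla v\rangle\le\iD|v-\varphi| .
\end{equation}
On $C_c^\infty(\Omega)$ the right-hand side is constant, and a linear form that is bounded above is zero. Thus $\dive\xi=-q$ and $\xi\in X^2$. By \eqref{green}, inequality \eqref{test} now reads
\[
c\le\ib(\xi\cdot\nu)v+\iD|v-\varphi| .
\]
By density this holds for every $v\in L^1(\partial\Omega)$. Choosing $v=\varphi$ on $\partial\Omega_D$ and $v=-t\,\xi\cdot\nu$ on $\partial\Omega_N$, we get
\[
c\le\iD(\xi\cdot\nu)\varphi-t\iN(\xi\cdot\nu)^2\qquad\text{for all }t\ge0 .
\]
Letting $t\to\infty$ shows that $\xi$ is admissible. Taking $t=0$ gives $E(u,w)\le L_\xi(u,w)$. So equality holds, and \eqref{contact} follows.
\end{proof}

The saddle function associated with $J$ is
\[
K(u,\xi)=\io[\xi,Du]+G(u)+\iD|u-\varphi|-\ind(\xi)\qquad\text{on }BV^2\times X^2 .
\]
A pair $(\bar u,\bar\xi)$ is a saddle point if $K(\bar u,\eta)\le K(\bar u,\bar\xi)\le K(v,\bar\xi)$ for all $(v,\eta)\in BV^2\times X^2$. We can now prove the theorem of \cite{Go}.

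\begin{thm}\label{main}
The operator $T$ is maximal monotone. For every $(u_0,\xi_0)\in D(T)$, system \eqref{PD} has a unique Lipschitz solution $(u,\xi):[0,+\infty[\,\to\X$ starting from $(u_0,\xi_0)$. Its right derivatives exist and satisfy \eqref{PD} at every time, and
\[
\Big|\frac{d^+u}{dt}\Big|_2^2+\Big|\frac{d^+\xi}{dt}\Big|_2^2
\]
is non increasing. So is $|u-\bar u|_2^2+|\xi-\bar\xi|_2^2$, for every saddle point $(\bar u,\bar\xi)$ of $K$.
\end{thm}

\begin{proof}
By Propositions \ref{convex} and \ref{lsc}, $\partial H$ is maximal monotone and $\partial H(u,w)=\partial E(u,w)+\partial G(u)\times\{0\}$. Proposition \ref{sub} then gives
\begin{equation}\label{swap}
(u^*,w)\in T(u,\xi)\iff(u^*,\xi)\in\partial H(u,w).
\end{equation}
(In particular $T$ and $D(T)$ are those of \cite{Go}, where \eqref{swap} is the definition.) Exchanging $w$ and $\xi$ does not alter the quantity
\[
\langle u_1^*-u_2^*,u_1-u_2\rangle+\langle w_1-w_2,\xi_1-\xi_2\rangle .
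\]
The exchange is thus an inclusion-preserving bijection of the set of monotone graphs onto itself, and $T$ is maximal monotone. Theorem \ref{cauchy} now gives all the other claims, once we know that saddle points are stationary solutions.

Let $(\bar u,\bar\xi)$ be a saddle point. Maximizing $K(\bar u,\eta)$ over the fields $\eta$ of \eqref{TV} gives $K(\bar u,\bar\xi)\ge J(\bar u)$, and in particular $|\bar\xi|_\infty\le1$. By \eqref{pair}, for $v\in BV^2$ and $z\in(L^2)^d$,
\begin{equation}\label{saddle}
H(v,z)\ge K(v,\bar\xi)+\langle\bar\xi,z\rangle\ge J(\bar u)+\langle\bar\xi,z\rangle .
\end{equation}
Since $J(\bar u)=H(\bar u,0)$, this means $(0,\bar\xi)\in\partial H(\bar u,0)$, that is, $0\in T(\bar u,\bar\xi)$.
\end{proof}

The other results of \cite{Go} on the continuous flow are quickly recovered. From now on $(u,\xi)$ is a solution of \eqref{PD}, $\partial_t$ denotes the right derivative, and $(u^*,w)=-(\partial_tu,\partial_t\xi)$. We start with denoising, where a Dirichlet part may now be present.

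\begin{prop}
Let $G(u)=\frac\lambda2|u-f|_2^2$ with $\lambda>0$ and $f\in L^2(\Omega)$, and let $\bar u$ be the minimizer of $J$. Then $u(t)\to\bar u$ in $L^2$ as $t\to\infty$, and
\[
|u-\bar u|_2\le\frac12\left(\frac{|\partial_tu|_2}{\lambda}+\sqrt{\frac{|\partial_tu|_2^2}{\lambda^2}+\frac{8|\Omega|^{1/2}}{\lambda}|\partial_t\xi|_2}\right).
\]
\end{prop}

\begin{proof}
The minimizer exists and is unique because $J$ is lsc and strongly convex. The function $z\mapsto\inf_vH(v,z)$ is finite, convex and Lipschitz, so it has a subgradient $\bar\xi$ at $0$. This means $(0,\bar\xi)\in\partial H(\bar u,0)$. Hence $|\bar\xi|_\infty\le1$ and
\[
(-\lambda(\bar u-f),\bar\xi)\in\partial E(\bar u,0),\qquad (u^*-\lambda(u-f),\xi)\in\partial E(u,w).
\]
The monotonicity of $\partial E$ yields
\[
\lambda|u-\bar u|_2^2\le\langle u^*,u-\bar u\rangle+\langle w,\xi-\bar\xi\rangle=-\tfrac12\,\partial_t\big(|u-\bar u|_2^2+|\xi-\bar\xi|_2^2\big).
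\]
So the Lipschitz function $t\mapsto|u(t)-\bar u|_2$ is square integrable on $[0,+\infty[$, and therefore tends to $0$. Moreover, the middle expression is at most $|u^*|_2|u-\bar u|_2+2|\Omega|^{1/2}|w|_2$. Solving the resulting quadratic inequality gives the estimate.
\end{proof}

For a general $G$ there is an estimate on the energy.

\begin{prop}
For every saddle point $(\bar u,\bar\xi)$ of $K$,
\[
0\le J(u)-J(\bar u)\le\sqrt{|u_0-\bar u|_2^2+|\xi_0-\bar\xi|_2^2}\;|\partial_tu|_2+2|\Omega|^{1/2}|\partial_t\xi|_2 .
\]
\end{prop}

\begin{proof}
The lower bound is \eqref{saddle} with $z=0$. By \eqref{swap},
\[
J(\bar u)=H(\bar u,0)\ge H(u,w)+\langle u^*,\bar u-u\rangle-\langle\xi,w\rangle .
\]
As $H(u,w)\ge J(u)-\io|w|$ and $|\xi|_\infty\le1$, we obtain $J(u)-J(\bar u)\le|u^*|_2|u-\bar u|_2+2|\Omega|^{1/2}|w|_2$. The last claim of Theorem \ref{main} bounds $|u-\bar u|_2$ by the square root in the statement.
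\end{proof}

\section{Conclusion}

The well-posedness of the continuous Primal-Dual method rests on two facts about $E$. It is a supremum of truncated energies, each of which is, up to a constant, the mean of two Dirichlet energies. Its subgradients are determined by its values at the pairs $(0,z)$ and $(v,-\nabla v)$ with $v$ smooth. Neither fact involves $G$ or any regularity of $\partial\Omega_D$.

\end{document}
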